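\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newcommand{\BA}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\CO}{\mathcal O}
\newcommand{\CW}{\mathcal W}
\newcommand{\CN}{\mathcal N}
\newcommand{\CT}{\mathcal T}
\newcommand{\fn}{\mathfrak n}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\renewcommand{\Re}{\mathrm{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A converse theorem below Jacquet's bound]{A reciprocity identity and a converse theorem for $\GL_{2m}$ with twists of rank less than $m$}
\author{Claude}
\date{Autonomous unpublished manuscript}
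\subjclass[2020]{11F70, 11F66, 22E55}
\keywords{Converse theorem, Rankin--Selberg convolution, spectral reciprocity, function fields}

\begin{document}

\begin{abstract}
Let $\pi$ be a tempered representation of $\GL_{2m}$ over the adeles of a global function field. We assume that its twisted $L$-functions are nice only in ranks less than $m$, one below the bound in Jacquet's converse conjecture. We show that the twists of rank $m$ then satisfy a reciprocity identity. We deduce that if one twist of rank $m$ grows like a positive power of $1/(s-1)$ at $s=1$, then $\pi$ agrees at almost all places with an isobaric sum of two cuspidal representations of $\GL_m$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $F$ be a global field with adele ring $\BA$, and let $\pi=\otimes'\pi_v$ be an irreducible admissible generic representation of $\GL_l(\BA)$ whose central character $\omega_\pi$ is trivial on $F^\times$. A converse theorem deduces the automorphy of $\pi$ from the analytic properties of the Rankin--Selberg $L$-functions $L(s,\pi\times\mu)$, where $\mu$ is cuspidal on $\GL_r(\BA)$. Cogdell and Piatetski-Shapiro \cite{CPS94,CPS99} proved that the ranks $r\le l-2$ suffice for $l\ge 3$. Jacquet and Liu \cite{JL16} gave a second proof.

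Two conjectures in \cite[\S 8]{CPS99} ask how far this bound can be lowered. Jacquet's conjecture predicts that $r\le [l/2]$ suffices. Its local analogue is a theorem of Chai \cite{Chai} and of Jacquet and Liu \cite{JL18}, and the local bound is sharp when the residual characteristic exceeds $l$ \cite{Adr}. Below $[l/2]$ one therefore asks only that $\pi$ agree with an automorphic representation at almost all places. The second conjecture predicts this conclusion from $r=1$ alone.

Yan and Zhang \cite{YZ} reproved the local theorem with a new family of integrals. They suggested attacking the global problem by extracting more identities of integrals from the same hypotheses. In this paper we obtain such an identity below Jacquet's bound, and use it to prove a converse theorem there.

From now on $F$ is a function field with constant field $\mathbb F_q$, and $l=2m$ with $m\ge2$. We call $L(s,\pi\times\mu)$ \emph{nice} if it and $L(s,\wt\pi\times\wt\mu)$ are polynomials in $q^{-s}$ related by the standard functional equation.

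\begin{theorem}\label{thm:main}
Let $\pi$ be an irreducible admissible representation of $\GL_{2m}(\BA)$ such that every $\pi_v$ is tempered and $\omega_\pi$ is trivial on $F^\times$. Assume the following.
\begin{enumerate}
\item $L(s,\pi\times\mu)$ is nice for every cuspidal automorphic representation $\mu$ of $\GL_r(\BA)$ with $1\le r\le m-1$.
\item For one unitary cuspidal automorphic representation $\tau$ of $\GL_m(\BA)$,
$$\limsup_{s\to1^+}\ \frac{\log|L(s,\pi\times\wt\tau)|}{\log\bigl(1/(s-1)\bigr)}>0 .$$
\end{enumerate}
Then there is a unitary cuspidal automorphic representation $\sigma$ of $\GL_m(\BA)$ such that $\pi_v\cong\tau_v\boxplus\sigma_v$ for almost all $v$.
\end{theorem}

Condition (2) concerns a single Euler product in its region of absolute convergence. It says that the Hecke eigenvalues of $\pi$ have a positive correlation, however small, with those of $\tau$. No continuation or functional equation is assumed in rank $m$. Nor is it assumed that the Satake parameters of $\tau$ occur among those of $\pi$. That fact, and the existence of $\sigma$, are conclusions.

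The proof rests on the following identity. For a unitary idele class character $\eta$, let $\CT(\eta)$ be the set of cuspidal automorphic representations of $\GL_m(\BA)$ with central character $\eta$.

\begin{theorem}[Theorem \ref{thm:rec}]\label{thm:recintro}
Let $\pi$ be as in Theorem \ref{thm:main}, and assume only condition (1). For every Whittaker function $W$ of $\pi$, the difference
$$\sum_{\tau\in\CT(\eta)}L(s,\pi\times\wt\tau)\,\ell_\tau(s;W)-\sum_{\sigma\in\CT(\omega_\pi\eta^{-1})}L(s,\wt\pi\times\sigma)\,\ell'_\sigma(s;W)$$
lies in $\C[q^s,q^{-s}]$. Both sums are finite, and the weights $\ell_\tau$ and $\ell'_\sigma$ are products of explicit local linear forms.
\end{theorem}

\begin{remark}
The closest earlier result is the spectral reciprocity formula of Blomer, Li and Miller \cite{BLM} for cusp forms on $\GL_4\times\GL_2$ over $\mathbb Q$. It extends a formula of Kuznetsov and is derived from the balanced Voronoi formula of \cite{MZ}. Theorem \ref{thm:recintro} is an identity of the same kind for a representation that is not known to be automorphic.
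\end{remark}

We deduce Theorem \ref{thm:main} as follows. By Bessel's inequality, only finitely many twists can dominate as $s\to1^+$. This principle comes from the theory of multiplicative functions; compare \cite{GS}. The dominant terms then satisfy an exact identity among themselves, and an unramified calculation shows that the Hecke eigenvalues of $\pi$ are close to those of some $\tau\boxplus\sigma$. A multiplicity one argument in the spirit of \cite{Sou} finishes the proof. The Fourier expansions we use are close to those of \cite{JL16,YZ}, and the exchange of roots is the technique of \cite[\S7.1]{GRS}.

The result falls short of the conjectures above in three ways. We cannot remove condition (2), so we do not reach the case in which $\pi$ should be cuspidal. We assume that $\pi$ is tempered. Finally, we do not treat number fields, where the spectral sums are infinite and the passage to the limit would need uniform estimates.

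The paper is arranged as follows. In \S\ref{sec:global} we prove the reciprocity identity, in \S\ref{sec:local} we compute the local weights at unramified places, and in \S\ref{sec:proof} we prove Theorem \ref{thm:main}.

\section{The global identity}\label{sec:global}

In this section $\pi$ is as in Theorem \ref{thm:recintro}.

\subsection{Notation}
Let $N_r\subset\GL_r$ be the upper triangular unipotent subgroup, and let $w_r$ be the antidiagonal permutation matrix. Fix a nontrivial character $\psi$ of $F\backslash\BA$, and put $\psi(u)=\psi(\sum u_{i,i+1})$ on $N_r(\BA)$. For a unipotent group $H$, the quotient $[H]=H(F)\backslash H(\BA)$ has volume one. Right translation is denoted by $\rho$.

Let $P$ and $P'$ be the subgroups of $\GL_l$ whose elements have the same last row, respectively the same first column, as $I_l$. Let $Y_r$ and $Y'_r$ be the unipotent radicals of the standard parabolic subgroups of types $(r+1,1,\dots,1)$ and $(1,\dots,1,r+1)$. The involution $g^*=w_l\,{}^t\!g^{-1}w_l$ interchanges $P$ with $P'$ and $Y_r$ with $Y'_r$. For $H=Y_r$ or $Y_r'$, put
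$$\varphi^{H}(g)=\int_{[H]}\varphi(yg)\psi^{-1}(y)\,dy .$$

Let $\fn$ be the space of strictly upper triangular $m\times m$ matrices. Put
$$\ov u(X)=\begin{pmatrix}I_m&\\X&I_m\end{pmatrix},\qquad u(Y)=\begin{pmatrix}I_m&Y\\&I_m\end{pmatrix},$$
$$\CN=\left\{\begin{pmatrix}u_1&Y\\X&u_2\end{pmatrix}: u_1,u_2\in N_m,\ X,Y\in\fn\right\}.$$
Write the standard basis of $F^l$ as $e_1,\dots,e_m,f_1,\dots,f_m$. In the order $e_1,f_1,e_2,f_2,\dots$, the group $\CN$ is the unipotent radical of type $(2,\dots,2)$. It carries the character $\psi_\CN=\psi(u_1)\psi(u_2)$.

By Lafforgue \cite{Laf}, unitary cuspidal representations of $\GL_r(\BA)$ are tempered at every place. We use this throughout.

\subsection{Two Fourier expansions}
For $W\in\CW(\pi,\psi)$ and $0\le r\le l-1$, define
$$A_r(g)=\sum_{\gamma}W(\diag(\gamma,I_{l-r})g),\qquad B_r(g)=\sum_{\gamma}W(\diag(I_{l-r},\gamma)g),$$
where $\gamma$ runs over $N_r(F)\backslash\GL_r(F)$. These sums are locally finite. Set $U=A_{l-1}$ and $V=B_{l-1}$.

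We need the following facts from \cite{CPS94,CPS99}; see also \cite[Lecture 5]{Cog}. The functions $U$ and $V$ are left invariant under $P(F)$ and $P'(F)$ respectively, and under $F^\times$. Their constant terms along the standard maximal parabolic subgroups vanish, and
\begin{equation}\label{eq:AB}
U^{Y_r}=A_r,\qquad V^{Y'_r}=B_r .
\end{equation}
Let $\omega_r=\diag\left(\left(\begin{smallmatrix}&1\\I_r&\end{smallmatrix}\right),I_{l-r-1}\right)$. If the twists of rank at most $r$ are nice, then
\begin{equation}\label{eq:CPS}
U^{Y_r}(g)=\int_{[Y_r]}V(\omega_ryg)\psi^{-1}(y)\,dy .
\end{equation}
So \eqref{eq:CPS} holds for $0\le r\le m-1$. For $r=0$ both sides equal $W(g)$.

\begin{lemma}\label{lem:UV}
We have $V^{Y_m}=A_m$.
\end{lemma}

\begin{proof}
Put $D=U-V$. We show that $D^{Y_r}=0$ for $0\le r\le m$, by induction on $r$. The case $r=0$ was just noted.

Let $r\ge1$, and expand $D^{Y_r}$ along the first $r$ entries of column $r+1$. These entries and $Y_r$ generate $Y_{r-1}$. The Fourier coefficients are indexed by row vectors $\xi\in F^r$. The function $D$ is left invariant under $\diag(\gamma,I_{l-r})$ whenever $\gamma\in\GL_r(F)$ preserves the line $Fe_1$. It therefore suffices to treat three values of $\xi$.

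For $\xi=0$, the coefficient factors through the constant term of type $(r,l-r)$, so it vanishes. For $\xi=(0,\dots,0,1)$, it is $D^{Y_{r-1}}$, which vanishes by induction. For $\xi=(1,0,\dots,0)$, it is
$$\int_{[Y_{r-1}]}D(\omega_{r-1}\,y\,\omega_{r-1}^{-1}g)\psi^{-1}(y)\,dy .$$
This vanishes by \eqref{eq:CPS} for $r-1$, because $\omega_{r-1}\in P(F)$.
\end{proof}

\subsection{Exchange of roots}

\begin{lemma}\label{lem:supp}
Let $R$ be $\BA$ or $F_v$. Let $J$ be a linear form on the corresponding Whittaker model of $\pi$ such that $J(\rho(y)W)=\psi(y)J(W)$ for all $y\in Y_m(R)$.
\begin{enumerate}
\item The function $X\mapsto J(\rho(\ov u(X))W)$ on $\fn(R)$ is supported in a compact set that depends only on $W$. We denote its integral by $J^\sharp(W)$.
\item If $R=F_v$, $\psi_v$ is unramified and $W$ is spherical, the support lies in $\fn(\CO_v)$.
\item If $J\ne0$, then $J^\sharp\ne0$.
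\end{enumerate}
The same statements hold with $Y'_m$ in place of $Y_m$.
\end{lemma}

\begin{proof}
Let $1\le i\le m-1$. Suppose that the rows of $X$ below row $i$ vanish, and that $Y$ is supported in column $i+1$. Then $YX=0$, so
$$\ov u(X)u(Y)\ov u(X)^{-1}=\begin{pmatrix}I_m&Y\\&I_m+XY\end{pmatrix}\in Y_m(R).$$
Hence
\begin{equation}\label{eq:kill}
J(\rho(\ov u(X)u(Y))W)=\psi\bigl((XY)_{i,i+1}\bigr)J(\rho(\ov u(X))W).
\end{equation}
Take $Y$ in a compact open subgroup that fixes $W$. By \eqref{eq:kill}, row $i$ of $X$ is confined to a compact set, and to integral vectors in case (2). This set produces only finitely many translates of $W$. Descending induction on $i$ proves (1) and (2).

Let $J_i(W)$ be the integral over those $X$ whose rows below row $i$ vanish. Thus $J_0=J$ and $J_{m-1}=J^\sharp$. By \eqref{eq:kill}, the function $Y\mapsto J_i(\rho(u(Y))W)$ is the Fourier transform of $x\mapsto J_{i-1}(\rho(\ov u(x))W)$, where $x$ is supported in row $i$. So $J_i=0$ implies $J_{i-1}=0$, which proves (3). The last assertion follows by applying $*$.
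\end{proof}

\begin{proposition}\label{prop:exchange}
Put $V^\CN(g)=\int_{[\CN]}V(ng)\psi_\CN^{-1}(n)\,dn$. Then
\begin{align*}
V^\CN(g)&=\int_{\fn(\BA)}\int_{[N_m]}A_m(\diag(n,I_m)\ov u(X)g)\psi^{-1}(n)\,dn\,dX\\
&=\int_{\fn(\BA)}\int_{[N_m]}B_m(\diag(I_m,n)\ov u(X)g)\psi^{-1}(n)\,dn\,dX .
\end{align*}
\end{proposition}

\begin{proof}
Let $\varphi$ be a smooth function that is left invariant under $(P\cap P')(F)$. We claim that
\begin{equation}\label{eq:exch}
\varphi^\CN(g)=\int_{\fn(\BA)}\int_{[N_m]}\varphi^{Y_m}(\diag(n,I_m)\ov u(X)g)\psi^{-1}(n)\,dn\,dX .
\end{equation}
The integrand has compact support in $X$, by the proof of Lemma \ref{lem:supp}.

Consider sequences $\mathbf k=(k_1\le\dots\le k_{m-1})$ with $i+1\le k_i\le m+1$, in which only the value $m+1$ may be repeated. Order the basis by the two chains $e_1<\dots<e_m$ and $f_1<\dots<f_m$, together with the relations
$$f_i<e_j\ \text{ for } j\ge k_i,\qquad e_j<f_{i+1}\ \text{ for } j<k_i\qquad(1\le i\le m-1).$$
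If $f_i<e_j<f_{i'}$ then $i'\ge i+2$, and if $e_j<f_i<e_{j'}$ then $j'\ge j+2$. So this is a partial order in which nothing lies between consecutive members of either chain.

Let $\CN_{\mathbf k}$ be the group of unipotent matrices whose off-diagonal entries are supported on the pairs $p<p'$. It lies in $P\cap P'$. By the preceding remark, $\psi(u_1)\psi(u_2)$ is a character of it. Let $\varphi_{\mathbf k}$ be the corresponding Fourier coefficient. The sequence $k_i=i+1$ gives $\CN$, and the constant sequence $m+1$ gives $\diag(N_m,I_m)Y_m$. We pass from the first to the second by raising $k_{m-1}$ to $m+1$ one unit at a time, then $k_{m-2}$, and so on.

Suppose that $\mathbf k'$ arises from $\mathbf k$ by raising $k_i$ from $j$ to $j+1$. This removes the root group $x(\cdot)$ at $(f_i,e_j)$ and adds the root group $y(\cdot)$ at $(e_j,f_{i+1})$. The group $H=\CN_{\mathbf k}\cap\CN_{\mathbf k'}$ is normal in both groups. The commutator of $x(t)$ and $y(t')$ lies in $H$, and the character takes the value $\psi(tt')$ on it. Let $\varphi_H$ be the coefficient along $H$. Its Fourier expansion along $y(F\backslash\BA)$ is
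$$\varphi_H(g)=\sum_{\xi\in F}\varphi_{\mathbf k'}(x(\xi)g).$$
Integrating over $x(F\backslash \BA)$ gives $\varphi_{\mathbf k}(g)=\int_\BA\varphi_{\mathbf k'}(x(t)g)\,dt$. The removed root groups commute and make up $\ov u(\fn)$. This proves \eqref{eq:exch}.

For $\varphi=V$, Lemma \ref{lem:UV} now gives the first formula. The involution $*$ preserves $\CN$ and $\ov u(\fn)$, and it inverts $\psi_\CN$. Apply \eqref{eq:exch} to $g\mapsto V(g^*)$ with $\psi^{-1}$ in place of $\psi$, and use $V^{Y'_m}=B_m$. This gives the second formula.
\end{proof}

\subsection{The spectral expansion}\label{sub:spec}
Let $\tau_v$ be a tempered representation of $\GL_m(F_v)$. By \cite{Ber}, its Whittaker model has the invariant inner product
$$\langle W_1,W_2\rangle=\int_{N_{m-1}\backslash\GL_{m-1}}(W_1\ov W_2)(\diag(h,1))\,dh .$$
Let $f$ be a function on $\GL_m(F_v)$ that is left $(N_m,\psi_v)$-equivariant and right invariant under a compact open subgroup. When the integrals converge, define $T_{\tau_v}f\in\CW(\tau_v,\psi_v)$ by
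$$\langle T_{\tau_v}f,W'\rangle=\int_{N_m\backslash\GL_m}f(g)\ov{W'(g)}\,dg .$$
For $W\in\CW(\pi_v,\psi_v)$, put
\begin{align*}
J_{\tau_v}(s;W)&=\frac{L(1,\tau_v\times\wt\tau_v)}{L(s,\pi_v\times\wt\tau_v)}\ T_{\tau_v}\bigl[W(\diag(\cdot\,,I_m))|\det|^{s-m/2}\bigr](I_m),\\
J'_{\sigma_v}(s;W)&=\frac{L(1,\sigma_v\times\wt\sigma_v)}{L(s,\wt\pi_v\times\sigma_v)}\ T_{\sigma_v}\bigl[W(\diag(I_m,\cdot\,))|\det|^{m/2-s}\bigr](I_m).
\end{align*}
By \cite{JPSS}, the integrals converge for $\Re(s)>0$, and both expressions are Laurent polynomials in $q^{-s}$. They are nonzero linear forms at $s=1$, since the Kirillov model contains all compactly supported functions.

We give $\GL_{m-1}(\CO_v)$, $\fn(\CO_v)$ and $N_r(\CO_v)$ volume $1$, and $\GL_m(\CO_v)$ volume $1-q_v^{-m}$. Then both forms equal $1$ on unramified data. Define
$$\ell_{\tau_v}=J_{\tau_v}^\sharp,\qquad \ell'_{\sigma_v}=(J'_{\sigma_v})^\sharp .$$
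By Lemma \ref{lem:supp}, these are also Laurent polynomials, nonzero at $s=1$, and equal to $1$ on unramified data.

\begin{theorem}\label{thm:rec}
There are nonzero constants $c_\tau,c'_\sigma$ such that the following holds for $\ell_\tau=c_\tau\otimes_v\ell_{\tau_v}$ and $\ell'_\sigma=c'_\sigma\otimes_v\ell'_{\sigma_v}$. For every $\eta$ there is an $(\CN(\BA),\psi_\CN)$-equivariant linear map $Z(s;\cdot)\colon\CW(\pi,\psi)\to\C((q^{-s}))$ such that
$$Z(s;W)\equiv\sum_{\tau\in\CT(\eta)}L(s,\pi\times\wt\tau)\ell_\tau(s;W)\equiv\sum_{\sigma\in\CT(\omega_\pi\eta^{-1})}L(s,\wt\pi\times\sigma)\ell'_\sigma(s;W)$$
modulo $\C[q^s,q^{-s}]$. For each $W$, both sums are finite.
\end{theorem}

\begin{proof}
For $z\in\BA^\times$, put
\begin{align*}
a(z;W)&=\int_{[N_m]}A_m(\diag(zn,I_m))\psi^{-1}(n)\,dn,\\
b(z;W)&=\int_{[N_m]}B_m(\diag(zI_m,n))\psi^{-1}(n)\,dn .
\end{align*}
Both vanish when $|z|$ is large. Apply Proposition \ref{prop:exchange} at $g=\diag(zI_m,I_m)$, and rescale $X$. We get
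$$a^\sharp(z;W)=|z|^{m(m-1)/2}V^\CN(\diag(zI_m,I_m))=b^\sharp(z;W).$$
Let $Z(s;W)$ be the integral of this function against $\eta^{-1}(z)|z|^{m(s-m/2)}$ over $F^\times\backslash\BA^\times$, viewed as a formal Laurent series. It is equivariant because $\diag(zI_m,I_m)$ normalizes $\CN$ and fixes $\psi_\CN$.

By Lemma \ref{lem:supp}, the operation $\sharp$ is a finite sum of translations of $W$, and this sum is independent of $z$. It therefore suffices to expand the Mellin transforms of $a$ and $b$.

On each set $|\det h|=q^{-n}$, the function $h\mapsto A_m(\diag(h,I_m))$ is compactly supported modulo $\GL_m(F)$. Project this piece to the central character $\eta$, and apply the spectral decomposition \cite{MW95}. The level does not depend on $n$, so only finitely many cusp forms and finitely many compact families of Eisenstein series occur. Take the Whittaker coefficient at $I_m$, and sum over $n$. After unfolding, an automorphic form $\phi$ contributes
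\begin{equation}\label{eq:contrib}
W_\phi(I_m)\int_{N_m(\BA)\backslash\GL_m(\BA)}W(\diag(g,I_m))\ov{W_\phi(g)}|\det g|^{s-m/2}\,dg .
\end{equation}
The sum of \eqref{eq:contrib} over an orthonormal basis of a cuspidal representation $\tau$ is a nonzero constant times $L(s,\pi\times\wt\tau)\prod_vJ_{\tau_v}(s;W_v)$.

The residual spectrum of a general linear group is not generic \cite{MW89}. So the remaining terms come from Eisenstein series induced from cuspidal data $\mu_1|\det|^{\lambda_1},\dots,\mu_k|\det|^{\lambda_k}$, where each $\mu_i$ has rank less than $m$ and $\lambda$ is imaginary. Here $W_\phi$ is a product of Jacquet integrals and of the factors $L^S(1+\lambda_i-\lambda_j,\mu_i\times\wt\mu_j)^{-1}$, which are continuous in $\lambda$ \cite{Sha}.

The local zeta integrals of these Jacquet integrals, divided by $\prod_iL(s-\lambda_i,\pi_v\times\wt\mu_{i,v})$, are Laurent polynomials jointly in $q^{-s}$ and the $q^{-\lambda_i}$ \cite[\S4]{CPS17}. The functions $L(s,\pi\times\wt\mu_i)$ are polynomials by hypothesis. So \eqref{eq:contrib} is a Laurent polynomial in $q^{-s}$ of bounded degree, with coefficients continuous in $\lambda$. Its integral over $\lambda$ is again a Laurent polynomial.

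This proves the first congruence. The second follows in the same way from $b$, after writing $\diag(zI_m,n)=z\cdot\diag(I_m,z^{-1}n)$.
\end{proof}

\section{The unramified calculation}\label{sec:local}

In this section we drop the index $v$. Thus $F$ is a local field with ring of integers $\CO$, uniformizer $\varpi$ and residue cardinality $q$. The character $\psi$ is unramified. The representations $\pi$ of $\GL_{2m}(F)$ and $\tau,\sigma$ of $\GL_m(F)$ are unramified and tempered. We write $a(\cdot)$ for the trace of the Satake parameter, and $W^0$ for the normalized spherical Whittaker function of $\pi$. All linear forms are taken at $s=1$.

Put $d=\diag(\varpi,I_{m-1})$, and set
$$t=\diag(d,I_m),\qquad t'=\diag(I_m,d),\qquad n(c)=u(cE_{11}),$$
where $E_{11}$ is the matrix unit. Implied constants depend only on $m$.

\begin{lemma}\label{lem:easy}
We have
$$q^{m-3/2}\,\ell_\tau(\rho(t)W^0)=a(\tau),\qquad q^{m-3/2}\,\ell'_\sigma(\rho(t')W^0)=q^{-1}a(\sigma).$$
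\end{lemma}

\begin{proof}
The map $T_\tau$ commutes with right translation, and the normalized spherical Whittaker function of $\tau$ takes the value $q^{-(m-1)/2}a(\tau)$ at $d$. Accounting for the powers of $|\det|$, we get
$$J_\tau(\rho(t)W^0)=q^{3/2-m}a(\tau),\qquad J'_\sigma(\rho(t')W^0)=q^{-1/2}a(\sigma).$$
The element $t$ commutes with $\ov u(X)$, while $\ov u(X)t'=t'\ov u(d^{-1}X)$. Apply Lemma \ref{lem:supp}(2) to $J_\tau\circ\rho(t)$ and to $J'_\sigma\circ\rho(t')$. The integrals over $X$ contribute the volumes $1$ and $q^{1-m}$ respectively.
\end{proof}

\begin{lemma}\label{lem:hecke}
Let $\ell$ be an $(\CN(F),\psi_\CN)$-equivariant linear form on $\CW(\pi,\psi)$. Then
$$a(\pi)\ell(W^0)=q^{m-3/2}\Bigl(\ell(\rho(t')W^0)+\sum_{c\in\CO/\varpi}\ell(\rho(n(c)t)W^0)\Bigr).$$
\end{lemma}

\begin{proof}
The Hecke operator of $\diag(\varpi,I_{l-1})$ acts on $W^0$ by $q^{(l-1)/2}a(\pi)$. Take the usual coset representatives that are upper triangular for the order $e_1,f_1,e_2,f_2,\dots$. Each has the form $nh$. Here $n\in\CN(\CO)$, and $h$ is an integral matrix of determinant $\varpi$ in the $2\times2$ block spanned by some pair $e_j,f_j$.

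Suppose that $j\ge2$. The integral matrices $Z$ in block $(j-1,j)$ fix $W^0$, so
$$\ell(\rho(h)W^0)=\psi(\tr (Zh^{-1}))\,\ell(\rho(h)W^0).$$
Since $h^{-1}$ is not integral, this term vanishes. For $j=1$ we have $h=t'$ or $h=n(c)t$, and each occurs with $q^{l-2}$ choices of $n$.
\end{proof}

\begin{proposition}\label{prop:calc}
Put $\Delta=a(\pi)-a(\tau)$. Then
$$q^{m-3/2}\sum_{c\in\CO/\varpi}\ell_\tau(\rho(n(c)t)W^0)=a(\tau)+(1-q^{-1})\Delta+O(q^{-m}).$$
\end{proposition}

\begin{proof}
We first remove the integral over $X$. We have $\ov u(X)n(c)t=\diag(n_1,I_m)\,n(c)t\,\ov u(X)$, where $n_1\in N_m$ has $(1,2)$ entry $-cX_{12}$. The form $J_\tau\circ\rho(n(c)t)$ is $Y_m$-equivariant. By Lemma \ref{lem:supp}(2), only integral $X$ contribute. Hence
$$\ell_\tau(\rho(n(c)t)W^0)=J_\tau(\rho(n(c)t)W^0).$$

Let $f(g)=W^0(\diag(g,I_m))|\det g|^{1-m/2}$. It is supported on matrices with integral last row. Let $f_1$ be the product of $f$ with the characteristic function of $\{g: g_{m1}\in\CO^\times\}$. Since
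$$W^0(\diag(g,I_m)n(c)t)=\psi(cg_{m1})W^0(\diag(gd,I_m)),$$
summing over $c$ gives
\begin{equation}\label{eq:red}
\sum_cJ_\tau(\rho(n(c)t)W^0)=q^{2-m/2}\Bigl(q^{-(m-1)/2}a(\tau)-\frac{T_\tau f_1(d)}{T_\tau f(I_m)}\Bigr).
\end{equation}

Let $\alpha$ and $\beta$ be the Satake parameters of $\pi$ and $\tau$. Put $x_i=q^{-1}\beta_i^{-1}$ and
$$Q(z)=\frac{\prod_{i=1}^{2m}(1-\alpha_iz)}{\prod_{i=1}^m(1-\beta_iz)}=\sum_{r\ge0}Q_rz^r .$$
Thus $Q_0=1$, $Q_1=-\Delta$ and $Q_r=O(r^{m-1})$. Since $J_\tau(W^0)=1$, we have
\begin{equation}\label{eq:Tf}
T_\tau f(I_m)=\frac{L(1,\pi\times\wt\tau)}{L(1,\tau\times\wt\tau)}=\prod_{i=1}^mQ(x_i)^{-1}.
\end{equation}

We now compute $T_\tau f_1(d)$. Let $\delta$ be the modulus character of the Borel subgroup of $\GL_m$, and let $S_\lambda$ denote a Schur polynomial. By Shintani's formula \cite{Shi},
\begin{equation}\label{eq:clambda}
f(\diag(\varpi^\lambda,1))=q^{-|\lambda|}\delta^{1/2}(\diag(\varpi^\lambda,1))\,c_\lambda,\qquad c_\lambda=S_\lambda(\alpha),
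\end{equation}
for partitions $\lambda$ with at most $m-1$ parts. These values determine $f_1$, and any sequence $(c_\lambda)$ determines a function $f_1$ in the same way. All these functions are fixed by one compact open subgroup. As $\tau$ is tempered, $T_\tau f_1(d)$ is a linear form in $(c_\lambda)$ that converges absolutely on sequences of polynomial growth.

Suppose first that $(c_\lambda)$ has finite support. By the theory of the Kirillov model, there is a unique $\GL_{m-1}(\CO)$-invariant $W_c\in\CW(\tau,\psi)$ with $W_c(\diag(\varpi^\lambda,1))=\delta^{1/2}c_\lambda$, where $c_\lambda=0$ if $\lambda$ is not a partition. Let $\omega=\left(\begin{smallmatrix}&I_{m-1}\\1&\end{smallmatrix}\right)$. For $b\in\CO^{m-1}$, let $n_b=\left(\begin{smallmatrix}1&b\\&I_{m-1}\end{smallmatrix}\right)$. The last rows of the matrices $z\omega n_b$, with $z\in\CO^\times$, run over the integral vectors whose first entry is a unit. The Iwasawa decomposition therefore gives
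$$T_\tau f_1=(1-q^{-1})\int_{\CO^{m-1}}\rho(\omega n_b)^{-1}W_c\,db .$$
Since $dn_b^{-1}d^{-1}\in N_m(\CO)$, it follows that $T_\tau f_1(d)=(1-q^{-1})W_c(d\omega^{-1})$.

Put $\wt W_c(g)=W_c(w_m{}^t\!g^{-1})$, and write $\wt W_c(\diag(\varpi^\nu,1))=\delta^{1/2}\wt c_\nu$. Because $d\omega^{-1}=\varpi\,\omega^{-1}\diag(\varpi^{-1}I_{m-1},1)$, we have
$$W_c(d\omega^{-1})=\beta_1\cdots\beta_m\;q^{-(m-1)/2}\,\wt c_{(1,\dots,1)} .$$
Apply the local functional equation of \cite{JPSS} to $W_c$ and the unramified representation of $\GL_{m-1}$ with parameter $y=(y_1,\dots,y_{m-1})$. It reads
$$\sum_\nu\wt c_\nu q^{-|\nu|}S_\nu(y^{-1})=G(y)\prod_{i,j}(1-x_i/y_j)^{-1},\qquad G(y)=\prod_{i,j}(1-\beta_iy_j)\sum_\lambda c_\lambda S_\lambda(y).$$
For a symmetric series $H=\sum h_\nu S_\nu(y)$, write $H[x]=\sum h_\nu S_\nu(x_1,\dots,x_m)$. Cauchy's identity and the orthogonality of Schur polynomials give $\wt c_{(1,\dots,1)}=q^{m-1}(y_1\cdots y_{m-1}G)[x]$. Hence
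\begin{equation}\label{eq:Tf1}
T_\tau f_1(d)=(1-q^{-1})q^{(m-1)/2}\beta_1\cdots\beta_m\,(y_1\cdots y_{m-1}G)[x].
\end{equation}
Since $|x_i|=q^{-1}$, the right side also converges absolutely on sequences of polynomial growth. So \eqref{eq:Tf1} holds for the sequence \eqref{eq:clambda}, for which $G(y)=\prod_jQ(y_j)^{-1}$.

Expanding the determinant formula for $S_\nu(x)$ along its last row gives
$$H[x]=\sum_{j=1}^m\gamma_jH(x_1,\dots,\widehat{x_j},\dots,x_m),\qquad\gamma_j=\prod_{k\ne j}\frac{x_k}{x_k-x_j}.$$
Put $E_r=\sum_j\gamma_jx_j^r$. By Lagrange interpolation,
$$E_{-1}=\sum_jx_j^{-1}=q\,a(\tau),\qquad E_0=1,\qquad E_1=\dots=E_{m-1}=0,$$
and $E_r=(-1)^{m-1}x_1\cdots x_m\,S_{(r-m)}(x)$ for $r\ge m$. These expressions extend by continuity to the case where some $x_j$ coincide. Combining \eqref{eq:Tf} and \eqref{eq:Tf1}, we get
\begin{align*}
\frac{T_\tau f_1(d)}{T_\tau f(I_m)}&=(1-q^{-1})q^{-(m+1)/2}\sum_{r\ge0}Q_rE_{r-1}\\
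&=(1-q^{-1})q^{-(m+1)/2}\bigl(q\,a(\tau)-\Delta+O(q^{-m})\bigr).
\end{align*}
Substitute this in \eqref{eq:red} and multiply by $q^{m-3/2}$. The result is
$$q\,a(\tau)-(1-q^{-1})\bigl(q\,a(\tau)-\Delta\bigr)+O(q^{-m}),$$
which is the stated value.
\end{proof}

\begin{proposition}\label{prop:local}
Suppose that $\ell_\tau=\ell'_\sigma$, and that this linear form is $(\CN(F),\psi_\CN)$-equivariant. Then
$$a(\pi)=a(\tau)+a(\sigma)+O(q^{1-m}).$$
\end{proposition}

\begin{proof}
In Lemma \ref{lem:hecke}, evaluate the first term by Lemma \ref{lem:easy} and the sum by Proposition \ref{prop:calc}. We get $\Delta=q^{-1}a(\sigma)+(1-q^{-1})\Delta+O(q^{-m})$. Hence $\Delta=a(\sigma)+O(q^{1-m})$.
\end{proof}

\section{Proof of the converse theorem}\label{sec:proof}

We return to the global field $F$. We write $a_v(\pi)=a(\pi_v)$ when $\pi_v$ is unramified, and $a_v(\pi)=0$ otherwise.

\subsection{A multiplicity one lemma}

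\begin{lemma}\label{lem:smo}
Let $\pi$ and $\pi'$ be irreducible admissible representations of $\GL_l(\BA)$, tempered at every place, whose twists by idele class characters are nice. If $a_v(\pi)-a_v(\pi')=O(q_v^{-1})$, then $\pi_v\cong\pi'_v$ for almost all $v$.
\end{lemma}

\begin{proof}
Let $S$ be the set of places where $\pi$ or $\pi'$ ramifies. Let $\chi$ be a unitary idele class character. Put $\chi(v)=\chi_v(\varpi_v)$ if $\chi_v$ is unramified, and $\chi(v)=0$ otherwise. The quotient
$$R_\chi=L^S(s,\pi\otimes\chi)/L^S(s,\pi'\otimes\chi)$$
is a rational function of $T=q^{1/2-s}$. Write $R_\chi=\prod_i(1-z_iT)^{-n_i}$, with distinct $z_i\neq 0$ and nonzero integers $n_i$. Let $\alpha_v,\alpha'_v$ be the Satake parameters. Taking logarithmic derivatives gives
\begin{equation}\label{eq:bn}
b_n:=\sum_in_iz_i^n=q^{-n/2}\sum_{\substack{v\notin S,\ k\ge1\\k\deg v=n}}\deg v\,\bigl(\tr\,\alpha_v^k-\tr\,\alpha_v'^k\bigr)\chi(v)^k .
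\end{equation}
There are $O(q^e/e)$ places of degree $e$. We bound the terms with $k=1$ by the hypothesis, and those with $k\ge2$ by temperedness. This gives $|b_n|\le C$, with $C$ independent of $n$ and $\chi$. Hence $|z_i|\le1$ for all $i$. Averaging $|b_n|^2$ over $n$ shows that at most $C^2$ of the $z_i$ lie on the unit circle.

The same argument applies to the contragredients. The local factors at $S$ have their poles in $\Re(s)\le0$. By the functional equations, the quotient of the complete $L$-functions therefore has no zeros or poles off the line $\Re(s)=1/2$. So the number of $z_i$ is at most a constant $N$ that does not depend on $\chi$.

It follows that all minors of size $N+1$ of the Hankel matrix $(b_{i+j})$ vanish. By \eqref{eq:bn}, each minor is a polynomial in finitely many of the values $\chi(v)$. For a finite set $\Sigma$ of places, the map $\mathbb Z^\Sigma\to\BA^\times/F^\times\prod_{v\in\Sigma}\CO_v^\times$ is injective. So the tuples $(\chi(v))_{v\in\Sigma}$, for $\chi$ unramified at $\Sigma$, are dense in the compact torus. The minors therefore vanish when the $\chi(v)$ are replaced by arbitrary complex numbers $t_v$.

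Let $\Sigma$ be a finite set of places outside $S$ at which $\pi_v\not\cong\pi'_v$. Take $t_v=0$ for $v\notin\Sigma$. For $v\in\Sigma$, take $t_v\ne0$ such that the numbers $|t_v|^{1/\deg v}$ are distinct. Each $v\in\Sigma$ then contributes a zero or a pole on a circle of its own, so the Hankel matrix has rank at least $|\Sigma|$. Hence $|\Sigma|\le N$.
\end{proof}

\subsection{The dominant terms}
Assume the hypotheses of Theorem \ref{thm:main}. Write $\tau_0$ for the representation in condition (2), and let $\eta$ be its central character. Put $\CT=\CT(\eta)$ and $\CT'=\CT(\omega_\pi\eta^{-1})$. These sets are countable. From now on, $\ell_\tau$ and $\ell'_\sigma$ are taken at $s=1$.

\begin{proposition}\label{prop:limit}
There are finitely supported families of complex numbers $(x_\tau)_{\tau\in\CT}$ and $(y_\sigma)_{\sigma\in\CT'}$, not both zero, such that
\begin{equation}\label{eq:limit}
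\sum_\tau x_\tau\ell_\tau=\sum_\sigma y_\sigma\ell'_\sigma
\end{equation}
on $\CW(\pi,\psi)$. This linear form is $(\CN(\BA),\psi_\CN)$-equivariant.
\end{proposition}

\begin{proof}
For bounded functions $b,b'$ on the set of places, and for real $s>1$ close to $1$, put
$$(b,b')_s=\frac1{\log(1/(s-1))}\sum_vb_v\ov{b'_v}\,q_v^{-s}.$$
Let $\tau,\tau'$ be unitary cuspidal. Then $L(s,\tau\times\wt\tau')$ has a simple pole at $s=1$ if $\tau\cong\tau'$, and is otherwise finite and nonzero there \cite{JS,Sha}. By temperedness,
\begin{equation}\label{eq:orth}
\lim_{s\to1^+}(a(\tau),a(\tau'))_s=\delta_{\tau,\tau'}.
\end{equation}
Temperedness also gives
$$\log|L(s,\pi\times\wt\tau)|=\Re\sum_va_v(\pi)\ov{a_v(\tau)}q_v^{-s}+O_\tau(1).$$

By a diagonal argument, choose $s_k\to1^+$ such that
$$\kappa(\tau)=\lim_k(a(\pi),a(\tau))_{s_k}$$
exists for every $\tau\in\CT\cup\CT'$, and $\kappa_0=\Re\,\kappa(\tau_0)>0$. Then
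$$|L(s_k,\pi\times\wt\tau)|=|L(s_k,\wt\pi\times\tau)|=(s_k-1)^{-\Re\,\kappa(\tau)+o(1)}.$$
By \eqref{eq:orth} and Bessel's inequality, $\sum_\tau|\kappa(\tau)|^2\le l^2$. So the set $\mathcal E$ of those $\tau\in\CT\cup\CT'$ with $\Re\,\kappa(\tau)\ge\kappa_0$ is finite.

Let $M_k=\max_{\tau\in\mathcal E}|L(s_k,\pi\times\wt\tau)|$. Then $M_k\to\infty$. After passing to a subsequence, the limits
$$x_\tau=\lim_k L(s_k,\pi\times\wt\tau)/M_k,\qquad y_\sigma=\lim_k L(s_k,\wt\pi\times\sigma)/M_k$$
exist. They vanish outside $\mathcal E$, and one of them has absolute value $1$.

Fix $W$. The sums in Theorem \ref{thm:rec} are finite, so all the series there converge at $s=s_k$. Divide by $M_k$ and let $k\to\infty$. The Laurent polynomials disappear, and both sides of \eqref{eq:limit}, evaluated at $W$, equal $\lim_kZ(s_k;W)/M_k$. This limit is equivariant.
\end{proof}

\subsection{Conclusion of the proof}

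\begin{proof}[Proof of Theorem \ref{thm:main}]
We first reduce \eqref{eq:limit} to one term on each side. Let $W$ be a pure tensor. Call a place $v$ \emph{good} for $W$ if $W_v=W_v^0$ and if $\psi$, $\pi$ and all members of $\mathcal E$ are unramified at $v$. At a good place, Lemma \ref{lem:easy} provides two operations.
\begin{itemize}
\item Replacing $W_v^0$ by $q_v^{m-3/2}\rho(t)W_v^0-a_v(\tau')W_v^0$ multiplies $\ell_\tau(W)$ by $a_v(\tau)-a_v(\tau')$.
\item Replacing $W_v^0$ by $q_v^{m-1/2}\rho(t')W_v^0-a_v(\sigma')W_v^0$ multiplies $\ell'_\sigma(W)$ by $a_v(\sigma)-a_v(\sigma')$.
\end{itemize}
All the forms are products of local forms, so a term that vanishes still vanishes after either operation. By \eqref{eq:orth}, distinct cuspidal representations have different traces at infinitely many places. Hence, on either side, we can keep any chosen nonzero term and kill all the others.

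Suppose that some $x_\tau$ is nonzero; the case where some $y_\sigma$ is nonzero is symmetric. Choose a pure tensor $W$ with $\ell_\tau(W)\ne0$, and kill the other terms on the left. The left side is now nonzero, so some term on the right is nonzero. Keep it, and kill the others. We obtain a pure tensor $W$ and a pair $(\tau,\sigma)$ with
$$x_\tau\ell_\tau(W)=y_\sigma\ell'_\sigma(W)\ne0,$$
such that every other term of \eqref{eq:limit} vanishes at $W$.

Let $v$ be good for this $W$, and let the component $W_v$ vary. The other terms remain zero. So \eqref{eq:limit} gives $\ell_{\tau_v}=\ell'_{\sigma_v}$, and this form is $(\CN(F_v),\psi_\CN)$-equivariant. Since $m\ge2$, Proposition \ref{prop:local} yields
$$a_v(\pi)=a_v(\tau)+a_v(\sigma)+O(q_v^{-1}).$$

The character twists of $\tau\boxplus\sigma$ are nice, because $\tau$ and $\sigma$ are cuspidal of rank at least $2$. By Lemma \ref{lem:smo}, $\pi_v\cong\tau_v\boxplus\sigma_v$ for almost all $v$. Finally, $\kappa(\tau_0)\ne0$, so \eqref{eq:orth} shows that $\tau_0$ is one of $\tau$ and $\sigma$.
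\end{proof}

\end{document}
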